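\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\wex}{wex}
\DeclareMathOperator{\cro}{cr}

\begin{document}

\title{Rook placements on a cylinder, symmetric permutations and admissible sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Josuat-Verg\`es found a formula of Touchard-Riordan type for the generating function of permutations by weak excedances and crossings, which is a partition function of the PASEP. We extend it to the permutations having a rotational symmetry of any given order $d$, and we replace the staircase that defines excedances with an arbitrary Young diagram. The case $d=1$ contains the original formula and determines the partition function with two boundary rates. Up to a binomial transform, the polynomials attached to the staircase count admissible sets in an affine Weyl group by length. We give a formula for these length generating functions for every root system, dominant coweight and parahoric level. It has one term for each set of simple roots, and it shows that the size of an admissible set is a polynomial in the coweight.
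\end{abstract}

\maketitle

\section{Introduction}

A weak excedance of a permutation $\pi$ is an index $i$ with $\pi(i)\geq i$. A crossing is a pair $(i,j)$ with $i<j\leq\pi(i)<\pi(j)$ or $\pi(i)<\pi(j)<i<j$. The polynomial $Z_n=\sum_{\pi\in\mathfrak S_n}y^{\wex(\pi)}q^{\cro(\pi)}$ comes from Williams's enumeration of positive Grassmann cells \cite{Wi} and from the work of Corteel \cite{Co}. It also counts permutations by ascents (plus one) and occurrences of the pattern 13-2, and it is related to the partially asymmetric exclusion process (PASEP) by
\begin{equation}\label{ansatz}
Z_n=y\bra W(yD+E)^{n-1}\ket V,
\end{equation}
where $DE-qED=D+E$, $\bra WE=\bra W$, $D\ket V=\ket V$ and $\langle W|V\rangle=1$. See \cite{JV1} for these interpretations. The main theorem of \cite{JV1}, also proved in \cite{CJPR}, is
\begin{equation}\label{jv}
Z_n=\frac1{(1-q)^n}\sum_{k=0}^n(-1)^k\Bigg(\sum_{j=0}^{n-k}y^j\Big(\tbinom nj\tbinom n{j+k}-\tbinom n{j-1}\tbinom n{j+k+1}\Big)\Bigg)P_k,
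\qquad P_k=\sum_{i=0}^ky^iq^{i(k+1-i)}.
\end{equation}
We put $P_k=0$ for $k<0$.

\medskip

Later extensions of (\ref{jv}) have generalized the exclusion process. There are formulas with two boundary rates \cite{JV2} and with four \cite{CSSW,KS}, and recently for the Koornwinder moments that include the two-species process \cite{CW,CKK}. All of these are integrals against the Askey-Wilson weight. Here we introduce a parameter of another kind. Weak excedances and crossings are equinumerous in $\pi$ and in its conjugate by the long cycle, so it is natural to ask for a version of (\ref{jv}) that takes this cyclic action into account. Let $Z_{n,d}$ be the sum of $y^{\wex(\pi)}q^{\cro(\pi)}$ over the $d^nn!$ permutations of $\{1,\dots,dn\}$ that commute with the rotation $i\mapsto i+n\bmod dn$.

\begin{theorem}\label{main}
For any $n,d\geq1$, we have
\[
Z_{n,d}=\frac1{(1-q^d)^n}\sum_{k=0}^n(-1)^k\Bigg(\sum_{j=0}^{n-k}y^{dj}\binom nj\binom n{j+k}\Bigg)\big(P_{dk}-yP_{dk-2}\big).
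\]
\end{theorem}

When $d=1$, collecting the coefficient of $P_k$ gives (\ref{jv}). As another example, $Z_{2,2}=y+(2+q^2)(y^2+y^3)+y^4$. Theorem \ref{main} is the staircase case of a result on all Young diagrams.

\begin{definition}
An affine permutation of period $n$ is a bijection $f:\Z\to\Z$ with $f(i+n)=f(i)+n$. Its length $\ell(f)$ is the number of inversions, i.e.\ pairs $i<j$ with $f(i)>f(j)$, counted up to translation by $n$. We put $m(f)=\frac1n\sum_{i=1}^n(f(i)-i)$. For a Young diagram $\lambda=(0\leq\lambda_1\leq\dots\leq\lambda_n\leq n)$, let
\[
Z_{\lambda,d}=\sum_fy^{m(f)}q^{(m(f)-1)(dn-m(f))-d\,\ell(f)},
\]
summed over the $f$ such that $\lambda_i<f(i)\leq\lambda_i+dn$ for $1\leq i\leq n$.
\end{definition}

Such an $f$ is a placement of $n$ rooks in a band drawn on a cylinder. For $d=1$ it amounts to a placement of $n$ non-attacking rooks in an $n\times n$ square, and $m(f)$ is the number of rooks lying in $\lambda$.

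\begin{theorem}\label{young}
Let $z_i=q^{d(i-\lambda_i)}$, and let $e_j$ be the elementary symmetric polynomials. For any $\lambda$ and any $d\geq1$, we have
\[
Z_{\lambda,d}=\frac1{(1-q^d)^n}\sum_{k=0}^n(-1)^k\Bigg(\sum_{j=0}^{n-k}y^{dj}\,e_j(z_1,\dots,z_n)\,e_{n-k-j}(z_1^{-1},\dots,z_n^{-1})\Bigg)\big(P_{dk}-yP_{dk-2}\big).
\]
\end{theorem}

For $d=1$ this determines the three-parameter partition function of \cite{JV2} (Proposition \ref{pasep}). For general $d$ it leads to a closed formula for the number of cells of each dimension in the cyclic symmetry loci studied by Fraser \cite{Fr} (Proposition \ref{cells}).

\medskip

These cells are indexed by certain admissible sets $\Adm(\mu)$ of type $A$, in the sense of Kottwitz and Rapoport \cite{KR}, and (\ref{jv}) corresponds to minuscule $\mu$. The general problem is to enumerate $\Adm(\mu)$ by length with no restriction on the root system, on the coweight $\mu$ or on the level. This amounts to counting the points of the special fibre of a local model of a split group. Our last theorem gives a formula in this generality. Its notation is explained in Section \ref{secadm}.

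\begin{theorem}\label{adm}
Let $\Phi$ be an irreducible reduced root system with simple roots $(\alpha_i)_{i\in S}$, and let $K$ be a proper subset of the simple affine reflections. For $J\subseteq S$, let $\sigma_J$ be the sum of the positive roots outside the subsystem $\Phi_J$. For any dominant coweight $\mu$, we have
\[
\sum_{x\in\Adm(\mu)W_K}q^{\ell(x)}=\sum_{J\subseteq S}\frac{B_J(q)\,R_{J,K}(q)}{\prod_{i\notin J}\big(1-q^{-\langle\sigma_J,\alpha_i^\vee\rangle}\big)}\;q^{\langle\sigma_J,\mu\rangle}.
\]
Here $B_J$ is Bott's product (\ref{bott}), and $R_{J,K}$ is the Laurent polynomial (\ref{defR}), which does not depend on $\mu$.
\end{theorem}

For $K=\emptyset$, the polynomial $R_{J,K}(1/q)$ counts pairs of vertices by distance in the parabolic quantum Bruhat graph. We do not have a closed evaluation of these finite sums. So Theorem \ref{adm} is less explicit than Theorems \ref{main} and \ref{young}, which we prove separately. We also do not recover the formulas with four boundary rates.

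\medskip

The closest earlier results are the following. For the staircase, the case $d=1$ of Propositions \ref{explicit} and \ref{cells} is due to Williams \cite{Wi}, and the case $d\geq m$ is equivalent to the $q$-enumeration of juggling patterns by Ehrenborg and Readdy \cite{ER}. The use of bounded affine permutations comes from \cite{KLS}, and the products attached to a Young diagram are those of the factorization theorem of Garsia and Remmel \cite{GR}. For minuscule coweights in other types, see the enumerative results of \cite{LW,HL}. The proof of Theorem \ref{adm} rests on the description of admissible sets by Haines and He \cite{HH} and on the quantum Bruhat graph \cite{Po,Sch}. Its inclusion-exclusion imitates the use of Langlands' lemma by Laumon and Rapoport \cite{LR}. To our knowledge, the three theorems are new beyond the special cases just cited.

\medskip

Section \ref{sec2} expresses crossings through the length of an affine permutation. Section \ref{sec3} gives a recurrence relation, and Section \ref{sec4} solves it and proves Theorems \ref{main} and \ref{young}. Applications are in Section \ref{sec5}, and Theorem \ref{adm} is proved in Section \ref{secadm}.

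\section*{Notations and conventions}

We write $[a]=(1-q^a)/(1-q)$ for any integer $a$. For a sequence $h=(h_1,\dots,h_n)$, we write $e_s(q^h)$ for $e_s(q^{h_1},\dots,q^{h_n})$. The integer $d\geq1$ is fixed in Sections \ref{sec3} and \ref{sec4}.

\section{From permutations to rook placements on a cylinder}\label{sec2}

In this section we show that $Z_{n,d}$ is a particular $Z_{\lambda,d}$. The two statements below are known \cite{Co,KLS}, and we include their short proofs.

\begin{lem}\label{flux}
For an affine permutation $f$ and any $i\in\Z$, we have
\begin{align}
f(i)-i-m(f)&=\#\{j>i:f(j)<f(i)\}-\#\{j<i:f(j)>f(i)\},\label{flux1}\\
m(f)&=\#\{j\leq0:f(j)>0\}-\#\{j>0:f(j)\leq0\}.\label{flux2}
\end{align}
\end{lem}

\begin{proof}
The number $\#\{j>a:f(j)\leq b\}-\#\{j\leq a:f(j)>b\}$ increases by $1$ when $b$ does, and decreases by $1$ when $a$ increases by $1$. So it equals $b-a-c$ for a constant $c$. Taking $(a,b)=(i,f(i))$ and $(a,b)=(0,0)$ gives both identities with $c$ in place of $m(f)$. Summing the first one over $1\leq i\leq n$ gives $\ell(f)-\ell(f)=0$ on the right, hence $c=m(f)$.
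\end{proof}

\begin{prop}\label{cross}
For $\pi\in\mathfrak S_N$, let $f$ be the affine permutation of period $N$ such that $i<f(i)\leq i+N$ and $f(i)\equiv\pi^{-1}(i)\bmod N$. Then $m=m(f)$ is the number of weak excedances of $\pi$, and
\[
\cro(\pi)=(m-1)(N-m)-\ell(f).
\]
\end{prop}

\begin{proof}
Let $H$ be the set of weak excedances and $L$ its complement in $\{1,\dots,N\}$. The inverse $g$ of $f$ is $\pi-N$ on $H$ and $\pi$ on $L$, so $m=|H|$. We count the inversions of $g$.

Two elements both in $H$ or both in $L$ contribute $1$ if they form an inversion of $\pi$, and $0$ otherwise. Call such an inversion a nesting, and let $\nu$ be the number of nestings. A pair $(a,b)\in H\times L$ contributes $1$ if $a>b$, and $1$ if $\pi(a)<\pi(b)$. These two cases exclude each other. Hence $\ell(f)=\nu+m(N-m)-O$, where $O$ counts the pairs $(a,b)\in H\times L$ with $a<b$ and $\pi(b)<\pi(a)$.

For any $c$, there are as many $a\leq c$ with $\pi(a)>c$ as $a>c$ with $\pi(a)\leq c$. Taking $c=b-1$ for $b\in L$, and $c=\pi(a)$ for $a\in H$, we get respectively
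\begin{align*}
\#\{a:a<b\leq\pi(a)\}&=1+\#\{b':\pi(b')<b<b'\},\\
\#\{b:\pi(b)<\pi(a)<b\}&=\#\{a':a'\leq\pi(a)<\pi(a')\}.
\end{align*}
The left-hand sides add up to $O$. The pairs $(b,b')$ and $(a,a')$ on the right are exactly the crossings and the nestings. So $O=N-m+\cro(\pi)+\nu$, and the formula follows.
\end{proof}

\begin{corollary}\label{stair}
We have $Z_{n,d}=Z_{\lambda,d}$ for $\lambda=(1,2,\dots,n)$.
\end{corollary}

\begin{proof}
Take $N=dn$. The permutation $\pi$ commutes with the rotation by $n$ if and only if $f$ has period $n$. Passing from period $N$ to period $n$ leaves $m(f)$ unchanged and divides the length by $d$.
\end{proof}

\section{Basic results about periodic boards}\label{sec3}

It is convenient to forget where the cylinder has been cut, and to use the length itself as a statistic.

\begin{definition}
A board of period $n$ is a nondecreasing map $b:\Z\to\Z$ with $b(i+n)=b(i)+n$. Its heights are $h_i=b(i)-i$ for $1\leq i\leq n$. Let $\F(b)$ be the set of affine permutations of period $n$ such that $b(i)<f(i)\leq b(i)+dn$ for all $i$. Let $F_b(m)$ be the sum of $q^{\ell(f)}$ over the $f\in\F(b)$ with $m(f)=m$.
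\end{definition}

There are two evident symmetries. Replacing $b(i)$ with $b(i+1)-1$ permutes the heights cyclically and does not change $F_b$. Replacing $b$ with $b+1$ increases each height by $1$, and
\begin{equation}\label{shift}
F_{b+1}(m+1)=F_b(m).
\end{equation}
If $b(i)<b(i+1)$, we can \emph{add a cell}, that is, increase $b$ by $1$ on $i+n\Z$. By the two symmetries, it is enough to study this operation when $i=n$ and $b(n)=n-1$.

\begin{prop}\label{rec}
Let $b$ be a board of period $n\geq2$ with $b(1)\geq0$ and $b(n)=n-1$. Let $b^+$ be obtained by adding a cell at $n$, and let $b'$ be the board of period $n-1$ with heights $h_1,\dots,h_{n-1}$. Then
\begin{equation}\label{eqrec}
F_{b^+}(m)-F_b(m)=q^{dn-m}F_{b'}(m-d)-q^mF_{b'}(m).
\end{equation}
\end{prop}

\begin{proof}
The set $\F(b)\setminus\F(b^+)$ consists of the $f\in\F(b)$ with $f(n)=n$. The set $\F(b^+)\setminus\F(b)$ consists of the $f\in\F(b^+)$ with $f(n)=n+dn$. In both cases $f$ permutes $\Z\setminus n\Z$. We renumber this set increasingly by $i+an\mapsto i+a(n-1)$, where $1\leq i<n$, and obtain an affine permutation $f'$ of period $n-1$. For $1\leq i<n$ we have $0\leq b(i)<n$, so the condition $b(i)<f(i)\leq b(i)+dn$ becomes $b(i)<f'(i)\leq b(i)+d(n-1)$. Thus $f\mapsto f'$ is a bijection from each of the two sets onto $\F(b')$. Two multiples of $n$ never form an inversion, so $\ell(f)-\ell(f')$ is the number of inversions of $f$ involving the index $n$.

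Let $m=m(f)$. If $f(n)=n$, then $m(f')=m$ by (\ref{flux2}). For $j>n$ we have $f(j)>b(n+1)\geq n$, so (\ref{flux1}) shows that $n$ is in exactly $m$ inversions. If $f(n)=n+dn$, then $m(f')=m-d$ by (\ref{flux2}). For $j<n$ we have $f(j)\leq b(n-1)+dn<f(n)$, so (\ref{flux1}) shows that $n$ is in exactly $dn-m$ inversions.
\end{proof}

\section{Enumeration on the cylinder}\label{sec4}

We now solve the recurrence. No initial board is needed, because adding $n$ suitable cells has the same effect as the shift (\ref{shift}).

For a board $b$, let $\Pi_b(a)=\prod_{i=1}^n[a-h_i]$ if $a>\max h_i$, and $\Pi_b(a)=0$ otherwise. The periodic sequence of heights decreases by at most $1$ at each step, so it takes every value between its minimum and its maximum. Hence the product vanishes for $\min h_i\leq a\leq\max h_i$. If $b(1)\geq0$ and $b(n)\leq n$, then $h_1\geq-1$ and $h_n\leq0$, and therefore
\begin{equation}\label{trunc}
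\Pi_b(a)=\prod_{i=1}^n[a-h_i]\ \hbox{ for }a\geq0,\qquad\Pi_b(a)=0\ \hbox{ for }a<0.
\end{equation}

\begin{prop}\label{explicit}
For any board $b$ of period $n$ and any $m\in\Z$, we have
\begin{equation}\label{eqexplicit}
F_b(m)=\sum_{s=0}^n(-1)^sq^{s(dn-m+1)}e_s(q^h)\Big(\Pi_b(m-ds)-q^{n-s}\,\Pi_b(m-ds-1)\Big).
\end{equation}
\end{prop}

\begin{proof}
Let $G_b(m)$ be the right-hand side. It is symmetric in the heights and satisfies (\ref{shift}). We use induction on $n$.

For $n=1$, the term $s=0$ is $1$ if $m>h_1$ and $0$ otherwise. The term $s=1$ is $-1$ if $m>h_1+d$ and $0$ otherwise. Their sum is $F_b(m)$.

Let $n\geq2$. We first check that $G$ satisfies (\ref{eqrec}). Formula (\ref{trunc}) applies to $b$, $b^+$ and $b'$, and the last height is $-1$ in $b$ and $0$ in $b^+$. Write $e_s$, $e^+_s$, $e'_s$ for the elementary symmetric polynomials attached to these three boards. Then
\begin{align*}
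e_s^+\,\Pi_{b^+}(a)-e_s\,\Pi_b(a)&=\Big((e'_s+e'_{s-1})[a]-(e'_s+q^{-1}e'_{s-1})[a+1]\Big)\Pi_{b'}(a)\\
&=-\big(q^ae'_s+q^{-1}e'_{s-1}\big)\Pi_{b'}(a).
\end{align*}
We take $a=m-ds-\epsilon$, multiply by $(-1)^{s+\epsilon}q^{s(dn-m+1)+\epsilon(n-s)}$, and sum over $s$ and $\epsilon\in\{0,1\}$. On the left we get $G_{b^+}(m)-G_b(m)$. The terms containing $e'_s$ give $-q^mG_{b'}(m)$, since
\[
s(dn-m+1)+\epsilon(n-s)+a=m+s\big(d(n-1)-m+1\big)+\epsilon(n-1-s).
\]
The terms containing $e'_{s-1}$ give $q^{dn-m}G_{b'}(m-d)$, since for $s=s'+1$ we have $a=(m-d)-ds'-\epsilon$ and
\[
s(dn-m+1)+\epsilon(n-s)-1=dn-m+s'\big(d(n-1)-(m-d)+1\big)+\epsilon(n-1-s').
\]

By the induction hypothesis and the two symmetries, $\Delta_b=F_b-G_b$ is therefore unchanged when any cell is added to any board $b$ of period $n$. Choose $i$ with $b(i)<b(i+1)$. We can add cells successively at $i,i-1,\dots,i-n+1$, and this transforms $b$ into $b+1$. So $\Delta_b(m)=\Delta_{b+1}(m)=\Delta_b(m-1)$. Since $F_b(m)=G_b(m)=0$ for $m\leq\min h_i$, we conclude that $\Delta_b=0$.
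\end{proof}

\begin{proof}[Proof of Theorem \ref{young}]
Let $b$ be the board with $b(i)=\lambda_i$ for $1\leq i\leq n$, so that (\ref{trunc}) applies. For $0\leq s,r\leq n$, put
\[
c_{s,r}=(-1)^{s+r}e_s(q^h)e_r(q^{-h}),\qquad i=m-ds,\qquad j=dn-m-dr,\qquad M=m(dn-m+1).
\]
We expand the products in (\ref{eqexplicit}) by means of $(1-q)^n\prod_l[a-h_l]=\sum_r(-1)^rq^{ar}e_r(q^{-h})$. The two exponents that occur are
\[
s(dn-m+1)+ri=\frac{M-i(j+1)}d,\qquad s(dn-m+1)+n-s+r(i-1)=\frac{M-(i-1)j}d.
\]
Hence
\[
(1-q)^nF_b(m)=\sum_{s,r\,:\,i\geq0}c_{s,r}\,q^{(M-i(j+1))/d}-\sum_{s,r\,:\,i\geq1}c_{s,r}\,q^{(M-(i-1)j)/d}.
\]
The involution $(s,r)\mapsto(n-r,n-s)$ preserves $c_{s,r}$. It sends $(i,j)$ to $(-j,-i)$, so it exchanges the two exponents. Thus the terms with $j<0$ in the first sum cancel the terms with $j\leq0$ in the second.

Now we replace $q$ with $q^{-d}$ and multiply by $q^{(m-1)(dn-m)}=q^{M-dn}$. Since $(1-q^{-d})^n=(-1)^nq^{-dn}(1-q^d)^n$, the coefficient of $y^m$ in $(1-q^d)^nZ_{\lambda,d}$ is
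\[
\sum_{s,r\,:\,i,j\geq0}(-1)^{n-s-r}e_s(z)e_r(z^{-1})\,q^{i(j+1)}-\sum_{s,r\,:\,i,j\geq1}(-1)^{n-s-r}e_s(z)e_r(z^{-1})\,q^{(i-1)j}.
\]
Let $k=n-s-r$, so that $i+j=dk$. We multiply by $y^m=y^{ds}y^i$ and sum over $m$, with $k$ and $s$ fixed. It remains to observe that
\[
\sum_{i=0}^{dk}y^iq^{i(dk+1-i)}=P_{dk},\qquad\sum_{i=1}^{dk-1}y^iq^{(i-1)(dk-i)}=yP_{dk-2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{stair}, this is the case $z_1=\dots=z_n=1$ of Theorem \ref{young}.
\end{proof}

\section{Applications to permutations, cells and the PASEP}\label{sec5}

Conjugating $\pi$ by the long cycle amounts to conjugating $f$ by a translation in Proposition \ref{cross}, so it does preserve both statistics. Theorem \ref{main} gives the character of this action, and Burnside's lemma yields the following.

\begin{corollary}
The generating function for permutations of size $N$ up to rotation, by weak excedances and crossings, is $\frac1N\sum_{d\mid N}\varphi(d)Z_{N/d,d}$, where $\varphi$ is Euler's function.
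\end{corollary}

Next, let $\mathcal B_{n,d}(m)$ be the set of affine permutations of period $n$ with $i\leq f(i)\leq i+dn$ and $m(f)=m$. It indexes the cells of the part of the nonnegative Grassmannian $\mathrm{Gr}(m,dn)_{\geq0}$ fixed by the cyclic shift of order $d$, with the length as codimension \cite{Fr}. When $d$ divides $m$, it also indexes the cells of the quiver Grassmannians of \cite{FLP}. Finally, admissible and permissible sets agree in type $A$ \cite{HN}, so $\mathcal B_{n,d}(m)$ is the set $\Adm(\mu)$ for the coweight $\mu=(d,\dots,d,c,0,\dots,0)$ of $GL_n$ with $0\leq c\leq d$ and sum $m$.

\begin{prop}\label{cells}
For $1\leq m\leq dn$ we have, with $a=m-ds$,
\[
\sum_{f\in\mathcal B_{n,d}(m)}q^{\ell(f)}=\sum_{0\leq s<m/d}(-1)^s\binom nsq^{s(dn-m+1)}\Big([a]^s[a+1]^{n-s}-q^{n-s}[a-1]^s[a]^{n-s}\Big).
\]
\end{prop}

\begin{proof}
By (\ref{flux1}), a fixed point of $f$ is in exactly $m$ inversions, none of them with another fixed point. Suppose that $f$ has $t$ fixed points modulo $n$. Deleting them, as in Proposition \ref{rec}, leaves an arbitrary $f'$ of period $n-t$ with $i<f'(i)\leq i+d(n-t)$ and $m(f')=m$. By Proposition \ref{explicit}, the left-hand side is
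\[
\sum_{t=0}^n\binom ntq^{tm}\sum_{0\leq s<m/d}(-1)^s\binom{n-t}sq^{s(d(n-t)-m+1)}\Big([a]^{n-t}-q^{n-t-s}[a-1]^{n-t}\Big),
\]
the term $t=n$ being zero. We write $\binom nt\binom{n-t}s=\binom ns\binom{n-s}t$ and sum over $t$ with the binomial theorem, using $[a]+q^a=[a+1]$ and $[a-1]+q^{a-1}=[a]$.
\end{proof}

Let $Z_n(\alpha,\beta)=\bra W(yD+E)^n\ket V$ be the partition function with two boundary rates, defined by $\alpha\bra WE=\bra W$, $\beta D\ket V=\ket V$ and $\langle W|V\rangle=1$. It is a polynomial in $1/\alpha$ and $1/\beta$, so it is determined by the values below.

\begin{prop}\label{pasep}
Fix $r,s\geq1$, and let $\lambda(n)$ be the Young diagram with parts $\min(\max(i,r),r+n)$ for $1\leq i\leq n+r+s-1$. Then
\[
Z_n\big(1/[r],1/[s]\big)=Z_{\lambda(n),1}\big/Z_{\lambda(0),1}.
\]
\end{prop}

\begin{proof}
Let $x_h=[h](1-yq^{-h})$, and define $x$ by $(1-q)x=1+y+\zeta+y/\zeta$. Then
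\[
(1-q)(x-x_h)=(1+yq^{-h}/\zeta)(\zeta+q^h).
\]
Let $\mathcal L$ be the linear form sending $\zeta^k$ to $(-1)^k(P_k-yP_{k-2})$, which is $0$ for $k<0$. Theorem \ref{young} reads $Z_{\lambda,1}=\mathcal L\big(\prod_i(x-x_{\lambda_i-i})\big)$. In particular $\mathcal L(x^n)=Z_n$ for $n\geq1$.

The heights of $\lambda(n)$ are $r-1,\dots,1$, then $0$ taken $n+1$ times, then $-1,\dots,-(s-1)$. With $T=yD+E$ and the vectors of (\ref{ansatz}), we get $Z_{\lambda(n),1}=y\bra{W_r}T^n\ket{V_s}$, where
\[
\bra{W_r}=\bra W\prod_{h=1}^{r-1}(T-x_h),\qquad\ket{V_s}=\prod_{h=1}^{s-1}(T-x_{-h})\ket V.
\]
It remains to show that $\bra{W_r}E=[r]\bra{W_r}$ and $D\ket{V_s}=[s]\ket{V_s}$. If the first identity holds for $r$, then $\bra{W_{r+1}}=y\bra{W_r}(D+c)$ with $c=q^{-r}[r]$. The commutation relation gives
\[
\bra{W_r}(D+c)E=\bra{W_r}\big([r+1]D+[r](1+c)\big)=[r+1]\bra{W_r}(D+c),
\]
which is the identity for $r+1$. The second one is proved in the same way from $\ket{V_{s+1}}=(E+q^{-s}[s])\ket{V_s}$.
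\end{proof}

\section{Admissible sets for all root systems}\label{secadm}

In this section we prove Theorem \ref{adm}. We first fix the notation and state the three facts that we take from the literature.

\medskip

Let $W$ be the Weyl group, $Q$ the coroot lattice and $W_a=Q\rtimes W$. For $\xi\in Q$, we write $\xi\geq0$ if its coordinates in the basis of simple coroots are nonnegative. By a hyperplane we mean a set $\{\alpha=k\}$ with $\alpha\in\Phi^+$ and $k\in\Z$, and its positive side is $\{\alpha>k\}$. Let $A$ be the alcove on which $0<\alpha<1$ for all $\alpha\in\Phi^+$. For an element $x$ of the extended affine Weyl group, $\ell(x)$ is the number of hyperplanes separating $A$ from $xA$.

Given an alcove $C$, the Bruhat order $\leq_C$ on alcoves is generated by the relations $X<rX$, where $r$ is the reflection in a hyperplane not separating $X$ from $C$. Let $t_\mu$ be the translation by $\mu$. The map $x\mapsto xA$ is a bijection from $W_at_\mu$ to the set of alcoves, and
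\[
\Adm(\mu)=\{x\in W_at_\mu:\ xA\leq_AA+w\mu\hbox{ for some }w\in W\}.
\]
Let $W_K$ be the finite group generated by $K$, let $F$ be the face of $A$ that it fixes, and let $p$ be a point in the relative interior of $F$. We have $\Adm(\mu)W_K=W_K\Adm(\mu)W_K$ by \cite[Theorem 1.3]{HH}, so this is the usual admissible set of level $K$.

We say that a reflection moves an alcove or a point \emph{upward} if this alcove or point is strictly on the negative side of its hyperplane. We write $X\preceq Y$ if a sequence of upward moves leads from $X$ to $Y$. This is the semi-infinite order, and it is invariant under translation by coweights. For $v\in W$, let $A_v=v^{-1}A$.

\begin{itemize}
\item[(F1)] If $C$ is any alcove, $\mu$ is dominant and $X\leq_CC+w\mu$ for some $w\in W$, then $X\preceq C+\mu$. This is \cite[Proposition 4.1]{HH}, after moving $C$ to the base alcove.
\item[(F2)] Let $x\in W_at_\mu$ be the shortest element of $xW_K$, and let $v\in W$. Suppose that $v^{-1}xA$ is on the positive side of each hyperplane separating it from $A_v$, and that $v^{-1}x(a)\preceq v^{-1}a+\mu$ for each vertex $a$ of $F$. Then $x\in\Adm(\mu)$. See \cite[Propositions 3.5 and 3.6, and the proof of the latter]{HH}.
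\item[(F3)] For any alcoves $X,Y$ there is $\omega(X,Y)\in Q$ such that, for $\xi\in Q$, we have $X\preceq Y+\xi$ if and only if $\xi\geq\omega(X,Y)$. Moreover $\omega(A_u,A_v)$ is the weight of a shortest path from $v$ to $u$ in the quantum Bruhat graph. This is the description of the semi-infinite order in \cite{Sch}, based on \cite{Po}.
\end{itemize}

Let $\hat A_v$ be the alcove containing $v^{-1}p+\varepsilon\delta$, where $\delta$ is a regular dominant vector and $\varepsilon>0$ is small. Every positive root is greater than $-1$ on $\hat A_v$. Any alcove whose closure contains $v^{-1}p$ is $\preceq\hat A_v$, since $\hat A_v$ is the only one of them on the positive side of all hyperplanes through this point. When $K=\emptyset$, we have $\hat A_v=A_v$.

For $J\subseteq S$, let $Q_J$, $W_J$ and $W_{J,a}=Q_J\rtimes W_J$ be the groups attached to $\Phi_J$, and let $W^J$ be the set of shortest representatives of $W/W_J$. By Bott's formula \cite{Bo},
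\begin{equation}\label{bott}
B_J(q)=\sum_{w\in W_{J,a}}q^{\ell_J(w)}=\prod_e\frac{[e+1]}{1-q^e},
\end{equation}
where $\ell_J$ is the length for $\Phi_J$ and $e$ runs through the exponents of $\Phi_J$. We define
\begin{equation}\label{defR}
R_{J,K}(q)=\sum_{u,v\in W^J}q^{\ell(v)-\ell(u)-\langle\sigma_J,\,\omega(A_u,\hat A_v)\rangle}.
\end{equation}
For $K=\emptyset$, the exponent is minus the distance from $v$ to $u$ in the parabolic quantum Bruhat graph \cite[Section 3.1]{Sch}.

\begin{lem}\label{crit}
Let $x\in W_at_\mu$, and write $xA=vX$ with $v\in W$ and $X$ in the dominant chamber. Then $x\in\Adm(\mu)W_K$ if and only if $X\preceq\hat A_v+\mu$.
\end{lem}

\begin{proof}
Suppose that some $x'\in xW_K$ is admissible. By (F1) with $C=A_v$, upward moves lead from $v^{-1}x'A$ to $A_v+\mu$. They take the point $v^{-1}x'p=v^{-1}xp$ to $v^{-1}p+\mu$. We omit the reflections that fix the current point. The remaining ones move this point upward, so they also move $X$ upward, to an alcove whose closure contains $v^{-1}p+\mu$. Hence $X\preceq\hat A_v+\mu$.

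Conversely, suppose that $X\preceq\hat A_v+\mu$. Following the vertices along the upward moves, we get $v^{-1}x(a)\preceq v^{-1}a+\mu$ for each vertex $a$ of $F$. The same holds for the shortest element $x'$ of $xW_K$. A hyperplane separating $A_v$ from $v^{-1}x'A$ also separates $A_v$ from $X$. It has $X$ on its positive side, because positive roots are $<1$ on $A_v$ and $>0$ on $X$. So (F2) shows that $x'$ is admissible.
\end{proof}

\begin{lem}\label{coset}
The class of $\omega(A_u,\hat A_v)$ modulo $Q_J$ depends only on $uW_J$ and $vW_J$.
\end{lem}

\begin{proof}
Two reflections in parallel hyperplanes compose to a translation by a multiple of a coroot. It follows that if $X'\in W_{J,a}X$, then $X'\preceq X+\xi$ for some $\xi\in Q_J$, and symmetrically. By (F3), the coordinates of $\omega(X,Y)$ outside $J$ depend only on the orbits $W_{J,a}X$ and $W_{J,a}Y$.

Now let $i\in J$. We have $A_{us_i}=s_iA_u$. The alcove $s_i\hat A_{vs_i}$ contains $v^{-1}p+\varepsilon s_i\delta$, and $\alpha_i$ is the only positive root that is negative on $s_i\delta$. So this alcove is $\hat A_v$ or its reflection in a hyperplane $\{\alpha_i=k\}$. Hence $\hat A_{vs_i}\in W_{J,a}\hat A_v$.
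\end{proof}

For $v\in W$ and an arbitrary alcove $X$, let $N(X)$ be the set of $i\in S$ such that $\alpha_i<0$ on $X$. Let $M(v,X)$ be the set of $i\in S$ such that the coefficient of $\alpha_i^\vee$ in $\omega(X,\hat A_v+\mu)$ is positive. Thus $M(v,X)=\emptyset$ if and only if $X\preceq\hat A_v+\mu$. The next lemma is the reason why Theorem \ref{adm} holds for all dominant $\mu$, and not only far from the walls.

\begin{lem}\label{key}
If $M(v,X)\subseteq N(X)$, then $M(v,X)=\emptyset$.
\end{lem}

\begin{proof}
Put $I=N(X)$ and $C=\hat A_v$. Call a hyperplane \emph{inner} if its root is in $\Phi_I$, and \emph{outer} otherwise. By the hypothesis and (F3), there is a sequence of upward moves
\[
X=X_0,\ X_1,\ \dots,\ X_l=C+\mu+\xi,\qquad\hbox{with }\xi\in Q_I.
\]
We first remove the inner moves. Put $g_l=t_{-\xi}$. Going backward, put $g_{k-1}=g_kr$ if the $k$th move is an inner reflection $r$, and $g_{k-1}=g_k$ otherwise. These elements are in $W_{I,a}$. As $W_I$ permutes $\Phi^+\setminus\Phi_I$, they send upward outer moves to upward outer moves. So the sequence $(g_kX_k)$ leads from $g_0X$ to $C+\mu$ by upward outer moves only.

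Let $\kappa$ be a coweight with $\langle\alpha_i,\kappa\rangle$ zero for $i\in I$ and very large for $i\notin I$. After translation by $\kappa$, all hyperplanes used in this last sequence have $C$ on their negative side. Therefore
\[
g_0X+\kappa\leq_CC+\mu+\kappa.
\]

Let $X^*$ be the unique alcove of $W_{I,a}X$ that no inner hyperplane separates from $C$. From any alcove $Y$ of this orbit we can reach $X^*$ by following a minimal gallery of alcoves of $\Phi_I$. Each reflection used has an inner hyperplane that separates both $Y$ and the current alcove from $C$. We apply this twice.

Take $Y=g_0X$. Translation by $\kappa$ preserves each inner hyperplane, so we obtain $X^*+\kappa\leq_Cg_0X+\kappa$. Hence $X^*+\kappa\leq_CC+\mu+\kappa$, and (F1) gives $X^*\preceq C+\mu$.

Take $Y=X$. The roots of $\Phi_I^+$ are $<0$ on $X$ and $>-1$ on $C$. So an inner hyperplane separating $X$ from $C$ has $X$ on its negative side, and all the moves are upward. Hence $X\preceq X^*\preceq C+\mu$.
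\end{proof}

\begin{proof}[Proof of Theorem \ref{adm}]
We may assume $0<q<1$. Each alcove can be written uniquely as $X=A_u+\nu$ with $u\in W$ and $\nu\in\mu+Q$. We have $i\notin N(X)$ if and only if
\begin{equation}\label{dom}
\langle\alpha_i,\nu\rangle\geq0,\quad\hbox{with strict inequality if }u\alpha_i<0.
\end{equation}
We give the pair $(v,X)$ the weight $q^{\ell(v)+\langle\sigma_\emptyset,\nu\rangle-\ell(u)}$. When $N(X)=\emptyset$, the exponent is the number of hyperplanes separating $A$ from $vX$. Indeed, $\ell(v)$ of them contain the origin, and there are $\langle\sigma_\emptyset,\nu\rangle-\ell(u)$ others. By Lemma \ref{crit}, the left-hand side of the theorem is the total weight of the pairs with $N(X)=M(v,X)=\emptyset$.

Let $T_J$ be the total weight of the pairs such that $N(X)\subseteq S\setminus J\subseteq M(v,X)$. We will see that these series converge. In $\sum_J(-1)^{|S\setminus J|}T_J$, a pair has coefficient $0$ unless $N(X)=M(v,X)$. In that case both sets are empty by Lemma \ref{key}, and the coefficient is $1$. So
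\begin{equation}\label{incl}
\sum_{x\in\Adm(\mu)W_K}q^{\ell(x)}=\sum_{J\subseteq S}(-1)^{|S\setminus J|}\,T_J.
\end{equation}

To compute $T_J$, write $u=u'u''$ and $v=v'v''$ with $u',v'\in W^J$ and $u'',v''\in W_J$. We have $\omega(X,\hat A_v+\mu)=\nu-\mu+\omega(A_u,\hat A_v)$. By Lemma \ref{coset}, the condition $S\setminus J\subseteq M(v,X)$ means that
\begin{equation}\label{class}
\nu\equiv\mu-\omega(A_{u'},\hat A_{v'})+\sum_{i\notin J}m_i\alpha_i^\vee\pmod{Q_J},\qquad\hbox{with all }m_i\geq1.
\end{equation}
The other condition is (\ref{dom}) for $i\in J$, where $u$ can be replaced with $u''$. The weight factorizes as
\[
q^{\ell(v')-\ell(u')+\langle\sigma_J,\nu\rangle}\cdot q^{\ell(v'')+\langle\sigma_\emptyset-\sigma_J,\nu\rangle-\ell(u'')}.
\]
Fix $u'$, $v'$ and the $m_i$. The first factor is then constant, because $\sigma_J$ vanishes on $Q_J$. Projecting $\nu$ orthogonally onto the span of $Q_J$, we recognize in the triples $(v'',u'',\nu)$ the above parametrization of all alcoves, for the root system $\Phi_J$. So the second factor sums to $B_J(q)$. Finally we sum the first factor, using (\ref{class}) and $\langle\sigma_J,\alpha_i^\vee\rangle\geq2$ for $i\notin J$:
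\[
T_J=B_J(q)\,R_{J,K}(q)\,q^{\langle\sigma_J,\mu\rangle}\prod_{i\notin J}\frac{q^{\langle\sigma_J,\alpha_i^\vee\rangle}}{1-q^{\langle\sigma_J,\alpha_i^\vee\rangle}}.
\]
Substituting in (\ref{incl}) gives the theorem.
\end{proof}

\begin{corollary}
For fixed $\Phi$ and $K$, the cardinality of $\Adm(\mu)W_K$ is a polynomial function of $\mu$ on the whole set of dominant coweights, of degree at most $|S|$.
\end{corollary}

\begin{proof}
The coefficient of $q^{\langle\sigma_J,\mu\rangle}$ in Theorem \ref{adm} has a pole of order at most $|S|$ at $q=1$. We put $q=e^\varepsilon$ and take the constant term in $\varepsilon$.
\end{proof}

\noindent
{\it Remark:} The linear forms $\sigma_J$ are distinct and $R_{J,K}(1)=|W^J|^2$. So the $2^{|S|}$ coefficients in Theorem \ref{adm} are nonzero and uniquely determined by the left-hand side. In particular, a closed formula for all $\mu$ would contain a closed evaluation of every $R_{J,K}$.

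\medskip

As an example, take type $A_2$ and $K=\emptyset$, with $a=\langle\alpha_1,\mu\rangle$ and $b=\langle\alpha_2,\mu\rangle$. The distance polynomials $R_{J,\emptyset}(1/q)$ are $1$, $3[3]$ and $3(1+q)^2(2+q)$ for $|J|=2,1,0$. We get
\[
\sum_{x\in\Adm(\mu)}q^{\ell(x)}=\frac{1-q^3-3q(1-q^2)(q^{2a+b}+q^{a+2b})+3q(1-q)(1+2q)q^{2a+2b}}{(1-q)^3},
\]
and $|\Adm(\mu)|=3a^2+12ab+3b^2+3a+3b+1$. For $a=b=1$ the generating function is $1+3q+6q^2+9q^3+6q^4$, in agreement with Proposition \ref{cells} for $n=m=3$ and $d=2$.

\end{document}
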